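\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Sharp and accelerated runtimes for Osborne's algorithm\\ for Matrix Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

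\begin{abstract}
Osborne's algorithm is the standard method for Matrix Balancing. The best known bound on its runtime, for random or cyclic updates, is $O(m\eps^{-1}(\eps^{-1}\wedge d)\log\kappa)$. Here $m$ is the number of nonzeros, $\eps$ the $\ell_1$ accuracy, $d$ the diameter of the sparsity pattern, and $\kappa$ the conditioning. We improve this in two ways.

First, we show that the unmodified algorithm also runs in time $O(md\log\kappa+m(d\log\kappa)^{2/3}\eps^{-4/3})$. For random updates, we prove that the minimum of the old and new bounds is optimal up to a constant factor whenever $\kappa\geq\eps^{-400}$ and either $d\leq\eps^{-1}$ or $\log\kappa\leq\eps^{-2}$. We also show that no order of updates avoids the $\eps^{-2}$ dependence in general.

Second, we break this barrier with a momentum variant that only computes row and column sums. It is deterministic and runs in time $O(m\sqrt{\eps^{-1}(\eps^{-1}\wedge d)}\log\kappa)$. In particular, every balanceable matrix can be balanced in time $O(m\eps^{-1}\log\kappa)$, with no connectivity assumption and no Laplacian solver.
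\end{abstract}

\section{Introduction}

Write $r(A)$ and $c(A)$ for the vectors of row and column sums of a matrix $A$. Given $K\in\R_{\geq0}^{n\times n}$ and $\eps\in(0,1]$, the \emph{approximate Matrix Balancing problem} asks for a positive diagonal matrix $D$ such that $A=DKD^{-1}$ is \emph{$\eps$-balanced}:
\begin{equation}\label{eq:bal}
\frac{\|r(A)-c(A)\|_1}{\sum_{ij}A_{ij}}\leq\eps .
\end{equation}
We call the left side the \emph{imbalance} of $A$. Numerical libraries routinely balance a matrix before computing its eigenvalues or its exponential~\cite{Osb60,PR69}.

As usual, we assume that $K$ has zero diagonal and is balanceable, meaning that the digraph with edge set $E=\{(i,j):K_{ij}>0\}$ is strongly connected. Let $m=|E|$, let $d$ be the diameter of this digraph, and let $\kappa=\sum_{ij}K_{ij}/\min_{(i,j)\in E}K_{ij}$. Throughout,
\[
L:=\log\kappa,\qquad R:=dL .
\]

\subsection{Previous algorithms}

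\subsubsection{Practical state-of-the-art}
Osborne's algorithm~\cite{Osb60} repeatedly picks a coordinate $k$ and rescales $D_{kk}$ so that row $k$ and column $k$ have equal sums. \emph{Random Osborne} picks $k$ uniformly and independently. \emph{Cyclic Osborne} picks every coordinate once per cycle, in any order. \emph{Round-Robin} is the case where the order is always $1,\dots,n$.

Ostrovsky, Rabani, and Yousefi~\cite{ORY17} gave the first polynomial runtime bounds. Altschuler and Parrilo~\cite[Theorem 5.1]{AP} proved that Random Osborne needs only
\begin{equation}\label{eq:old}
O\left(\frac{m}{\eps}\Big(\frac1\eps\wedge d\Big)\log\kappa\right)
\end{equation}
arithmetic operations. Cai, Altschuler, and Diakonikolas~\cite{CAD25} obtained the same bound for Cyclic Osborne. To our knowledge, \eqref{eq:old} is the best bound for any variant, while the best lower bound is $\Omega(\eps^{-1/2})$ iterations on a $4\times4$ matrix~\cite{ORY17}. This leaves two questions.
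\begin{enumerate}
\item \textbf{Exact runtime.} Is \eqref{eq:old} tight? Matching lower bounds are the first open problem in~\cite{AP}.
\item \textbf{Accuracy without connectivity.} Can a comparably simple method achieve $\eps^{-1}$ dependence when $d$ is large?
\end{enumerate}

\subsubsection{Theoretical state-of-the-art}
Heavier tools give polylogarithmic dependence on $\eps^{-1}$. With Laplacian solvers, Cohen et al.~\cite{CMTV17} obtain runtimes $m^{3/2}$ and $md$, up to factors polylogarithmic in $n$, $\kappa$, and $\eps^{-1}$; see also~\cite{ALOW17}. Chen et al.~\cite{CKLPGS22} solve flow problems with separable convex costs, such as the dual of Matrix Balancing, in almost-linear time $m^{1+o(1)}$. At high accuracy these methods remain asymptotically faster than anything in this paper.

\subsection{Contributions}

\paragraph*{The exact runtime of Random Osborne.} Define
\begin{equation}\label{eq:N}
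\cN:=\min\left\{\frac{L}{\eps^2},\ \ \frac{dL}{\eps},\ \ dL+\frac{(dL)^{2/3}}{\eps^{4/3}}\right\}.
\end{equation}
The first two terms make up \eqref{eq:old}. The third is new.

\begin{theorem}[Informal version of Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:intro1}
Random and Cyclic Osborne find an $\eps$-balancing in $O(m\cN)$ arithmetic operations. For Random Osborne, this is optimal up to a constant factor if $\eps$ is small, $\kappa\geq\eps^{-400}$, and either $d\leq\eps^{-1}$ or $L\leq\eps^{-2}$.
\end{theorem}

When $d\leq\eps^{-1}\leq dL$, the gain over \eqref{eq:old} is a factor of order $(dL\eps)^{1/3}\wedge\eps^{-1}$. For example, once $dL\geq\eps^{-4}$ the runtime is $O(mdL)$, which does not depend on $\eps$. The gain never exceeds $O(L^{1/3})$, and the lower bound shows that in the stated range nothing more can be gained. The condition on $\kappa$ is mild because $\kappa\geq n$; we have not optimized its exponent. If $d$ and $L$ are both very large compared to $\eps^{-1}$, our bounds can differ by a factor $O(\eps^{-1})$, and we leave that regime open.

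\paragraph*{A quadratic speedup.} No order of updates beats $\Omega(m\eps^{-2})$ in general (Proposition~\ref{prop:anyorder}). So the second question requires changing the update itself. We add momentum to it.

\begin{theorem}[Informal version of Theorem~\ref{thm:acc}]\label{thm:intro2}
Accelerated Osborne deterministically finds an $\eps$-balancing in
\[
O\left(m\sqrt{\frac1\eps\Big(\frac1\eps\wedge d\Big)}\,\log\kappa\right)
\]
arithmetic operations. In particular, $O(m\eps^{-1}\log\kappa)$ operations suffice for every balanceable matrix.
\end{theorem}

This replaces the factor $\eps^{-1}(\eps^{-1}\wedge d)$ in \eqref{eq:old} by its square root, with no additional logarithms. Thus the rate that \eqref{eq:old} gives for bounded diameter now holds for all diameters. Each iteration computes the row and column sums of one rescaling of $K$. Among methods of this kind, $\eps^{-1}\log\kappa$ passes is optimal up to the factor $\log\kappa$ (Remark~\ref{rem:local}). The bound is also smaller than those of~\cite{CMTV17,CKLPGS22} when, for example, $d\geq\eps^{-1}$ and both $\eps^{-1}$ and $\log\kappa$ are polylogarithmic in $n$. Table~\ref{tab} summarizes our results.

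\begin{table}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Variant}&\textbf{Previous bound}&\textbf{This paper}\\ \hline\hline
Random&$O(mL\eps^{-1}(\eps^{-1}\wedge d))$~\cite{AP}&$O(m\cN)$ (Theorem~\ref{thm:upper})\\ \hline
Cyclic&$O(mL\eps^{-1}(\eps^{-1}\wedge d))$~\cite{CAD25}&$O(m\cN)$ (Theorem~\ref{thm:upper})\\ \hline
Random, Round-Robin&$\Omega(\eps^{-1/2})$~\cite{ORY17}&$\Omega(m\cN)$ (Theorem~\ref{thm:lower})\\ \hline
Any order&$\Omega(\eps^{-1/2})$~\cite{ORY17}&$\Omega(m\eps^{-2})$ (Proposition~\ref{prop:anyorder})\\ \hline
Accelerated&&$O(mL\sqrt{\eps^{-1}(\eps^{-1}\wedge d)})$ (Theorem~\ref{thm:acc})\\ \hline
\end{tabular}
\caption{Arithmetic operations needed to compute an $\eps$-balancing. See Theorem~\ref{thm:lower} for the parameter ranges in the third row.}
\label{tab}
\end{table}

\subsection{Overview of approach}

\subsubsection{Argument for the upper bound}
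The analysis of~\cite{AP} tracks $\Phi$, the logarithm of the sum of the entries. It shows that an update decreases $\Phi$ in proportion to the squared Hellinger distance between the normalized row and column sums. We apply this fact at auxiliary points: for each radius $\rho$, the minimizer of $\Phi$ over the $\ell_\infty$ ball of radius $\rho$ around the iterate. Osborne updates are nonexpansive in $\ell_\infty$, so progress at this minimizer lowers the minimum over the ball around the next iterate.

The benefit is that the imbalance of a constrained minimizer lives only on its tight coordinates. We show that for most $\rho$ these coordinates carry little mass. This makes the Hellinger distance much larger than the $\ell_1$ imbalance alone would guarantee.

\subsubsection{Argument for the lower bound}
We use three instances, with different reasons for slow convergence. In the first, two heavy clusters must drift apart while being pulled only by a light path. In the second, a directed cycle, the algorithm simulates the heat equation. In the third, the graph has wide layers, and random sampling takes a long time to reach every vertex of a layer.

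\subsubsection{Argument for Accelerated Osborne}
An Osborne update is roughly a gradient step that divides coordinate $k$ by $r_k+c_k$. We run Nesterov's method in this metric. The difficulty is that the metric changes with the iterate. We compensate by slightly damping each row and column according to its current momentum. Restarts on shrinking boxes then turn small function error into small imbalance.

\subsection{Other related work}
The damping term comes from Sherman's area-convex regularizer~\cite{She17}, in the form used in~\cite{JST19,JJST22,JT23}. In particular, Jambulapati, Jin, Sidford, and Tian~\cite{JJST22} obtain a square-root speedup, up to logarithms, for approximating the objective of entropic optimal transport. The criterion \eqref{eq:bal} instead asks for a small gradient, and we need it without a bound on the minimizer. Our restarts are in the spirit of Ekeland's principle~\cite{Eke74} and of recursive regularization~\cite{AZ18}. For recent work on rates and acceleration for Sinkhorn's algorithm, see~\cite{Wan26,He26,CX26}.

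Our first hard instance extends the example of~\cite{ORY17}. Our second is an averaging process in the sense of~\cite{AL12}; a cubic lower bound for Max-Balancing appears in~\cite{Che98}.

\subsection{Roadmap}
\S\ref{sec:prelim} collects background. \S\ref{sec:pot} develops the potential argument, and \S\ref{sec:upper} deduces the upper bound. \S\ref{sec:lower} proves the lower bounds. \S\ref{sec:acc} analyzes Accelerated Osborne and is independent of \S\ref{sec:pot}--\S\ref{sec:lower}. \S\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $D_{kk}=e^{x_k}$ and set
\[
A(x)_{ij}=K_{ij}e^{x_i-x_j},\qquad f(x)=\sum_{ij}A(x)_{ij},\qquad P(x)=\frac{A(x)}{f(x)},\qquad \Phi(x)=\log f(x).
\]
Let $\Phi^*=\min\Phi$, and call $\Phi(x)-\Phi^*$ the \emph{gap} of $x$. Twice the squared Hellinger imbalance is
\[
H(x):=\sum_k\Big(\sqrt{r_k(P(x))}-\sqrt{c_k(P(x))}\Big)^2 .
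\]
Products, squares, and square roots of vectors are entrywise, $a\wedge b=\min(a,b)$, and $a_+=\max(a,0)$. As in~\cite{AP}, runtimes count exact arithmetic operations, including $\exp$ and $\log$.

\subsection{Matrix Balancing as convex optimization}
Osborne's algorithm starts at $x=\zero$. The update $\mathcal O_k$ adds $\frac12\log(c_k(A(x))/r_k(A(x)))$ to $x_k$. We use the following facts from~\cite[\S2--\S3]{AP}.

\begin{lemma}[Known properties of the potential]\label{lem:known}
Let $x\in\R^n$.
\begin{enumerate}
\item $\Phi$ is convex and $\nabla\Phi(x)=r(P(x))-c(P(x))$. So the imbalance of $A(x)$ is $\|\nabla\Phi(x)\|_1$.
\item $\Phi(\zero)-\Phi^*\leq L$.
\item If $\Phi(x)\leq\Phi(\zero)$, then some minimizer of $\Phi$ is within $\ell_\infty$ distance $R$ of $x$. Consequently $\Phi(x)-\Phi^*\leq R\|\nabla\Phi(x)\|_1$.
\item $f(x)-f(\mathcal O_kx)=(\sqrt{r_k(A(x))}-\sqrt{c_k(A(x))})^2$.
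\item $H(x)\geq\frac14\|\nabla\Phi(x)\|_1^2$.
\end{enumerate}
\end{lemma}

\subsection{Osborne's algorithm as nonexpansive descent}
The next lemma is an instance of a classical principle~\cite{CT80}.

\begin{lemma}[Nonexpansiveness]\label{lem:nonexp}
$\|\mathcal O_kx-\mathcal O_ky\|_\infty\leq\|x-y\|_\infty$ for all $x,y,k$.
\end{lemma}
\begin{proof}
The $k$-th coordinate of $\mathcal O_kx$ is $\frac12\log\sum_jK_{jk}e^{x_j}-\frac12\log\sum_jK_{kj}e^{-x_j}$. So $\mathcal O_k$ preserves the coordinatewise order and commutes with adding a constant. Apply it to $y-\rho\leq x\leq y+\rho$, where $\rho=\|x-y\|_\infty$.
\end{proof}

To treat both variants at once, let a \emph{step} be one update of Random Osborne or one cycle of Cyclic Osborne. Set $\omega=1/n$ in the first case and $\omega=1/6$ in the second. A step costs $O(\omega m)$ operations in expectation. This includes maintaining the row and column sums and testing \eqref{eq:bal}.

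\begin{lemma}[Progress of a step]\label{lem:step}
Let $S$ be the map performed by one step. Then $\E[\Phi(y)-\Phi(Sy)]\geq\omega H(y)$ for every $y\in\R^n$. For Cyclic Osborne this holds for every order of the cycle.
\end{lemma}

For Random Osborne, this is Lemma~\ref{lem:known}(4) together with $-\log(1-z)\geq z$, as in~\cite{AP}. For Cyclic Osborne, it is a Hellinger version of the $\ell_1$ estimate in~\cite{CAD25}, and we prove it in Appendix~\ref{app:cycle}.

\section{Potential argument}\label{sec:pot}

Fix $x$ with $\Phi(x)\leq\Phi(\zero)$. For $\rho\geq0$, define
\[
G_x(\rho):=\min_{\|y-x\|_\infty\leq\rho}\Phi(y)-\Phi^*,
\]
and let $y^\rho$ be a minimizer. The function $G_x$ is continuous, convex, and non-increasing. At $0$ it equals the gap of $x$, and at $R$ it vanishes. The main result of this section is the following.

\begin{prop}[Hellinger imbalance of constrained minimizers]\label{prop:main}
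Suppose $G_x(0)>2\Delta>0$. Let $\rho_1<\rho_2$ be the radii at which $G_x$ equals $2\Delta$ and $\Delta$. Then
\[
\int_{\rho_1}^{\rho_2}H(y^\rho)\,d\rho\geq\frac{\Delta^3}{8R+2\Delta^2}.
\]
\end{prop}

For the rest of the section, translate coordinates so that $x=\zero$, write $G=G_x$, and consider only radii $\rho>0$ with $G(\rho)>0$. Let $g^\rho=\nabla\Phi(y^\rho)$ and $\beta(\rho)=\|g^\rho\|_1>0$. The optimality conditions on the box are
\begin{equation}\label{eq:kkt}
g^\rho_k>0\implies y^\rho_k=-\rho,\qquad g^\rho_k<0\implies y^\rho_k=\rho .
\end{equation}
Both cases occur, since the entries of $g^\rho$ sum to zero. By \eqref{eq:kkt}, $\ip{g^\rho}{y^\rho}=-\beta(\rho)\rho$. Convexity of $\Phi$ then gives
\begin{equation}\label{eq:subgrad}
G(\rho')\geq G(\rho)-\beta(\rho)(\rho'-\rho)\qquad\text{for all }\rho'\geq0 .
\end{equation}
So $-\beta$ is a subgradient of $G$, and $\beta$ is non-increasing.

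We need two lemmas. The first is a maximum principle. It shows in particular that $y^\rho$ is unique and continuous in $\rho$.

\begin{lemma}[Constrained minimizers move slowly]\label{lem:lip}
If $\rho\leq\rho'$, then $\|y^{\rho'}-y^\rho\|_\infty\leq\rho'-\rho$.
\end{lemma}
\begin{proof}
Let $u=y^{\rho'}-y^\rho$. Suppose that $\max_iu_i>\rho'-\rho$, and let $k$ attain the maximum. Then $y^{\rho'}_k>-\rho'$ and $y^\rho_k<\rho$. By \eqref{eq:kkt}, $g_k^{\rho'}\leq0\leq g^\rho_k$. So the ratio $r_k/c_k$ at $y^{\rho'}$ is at most its value at $y^\rho$.

On the other hand, passing from $A(y^\rho)$ to $A(y^{\rho'})$ multiplies each entry of row $k$ by $e^{u_k-u_j}\geq1$, and each entry of column $k$ by $e^{u_j-u_k}\leq1$. Hence $u_j=u_k$ for all neighbors $j$ of $k$. By connectivity, $u$ is constant. But $y^\rho$ has a coordinate equal to $\rho$, so $y^{\rho'}$ has a coordinate above $\rho'$, a contradiction. The bound on $\min_iu_i$ is symmetric.
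\end{proof}

The second lemma bounds the mass of the coordinates that carry the imbalance. Define
\[
\sigma(\rho):=\sum_{k:\,g^\rho_k\neq0}r_k(P(y^\rho))\wedge c_k(P(y^\rho)).
\]

\begin{lemma}[Imbalanced coordinates have little mass]\label{lem:mass}
$\int_{\rho_1}^{\rho_2}\sigma(\rho)\,d\rho\leq2/\beta(\rho_2)$.
\end{lemma}
\begin{proof}
Fix $\rho$ and let $\rho'=\rho+h$ with $h>0$. Write $P,g,\beta$ for the quantities at $\rho$, and $P',g',\beta'$ for those at $\rho'$. Let $u=y^{\rho'}-y^\rho$ and $\delta=G(\rho)-G(\rho')$. Then
\[
\log(P'_{ij}/P_{ij})=u_i-u_j+\delta\quad\text{for }(i,j)\in E,
\]
and $\delta\geq\beta'h$ by \eqref{eq:subgrad}. If $h$ is small, then by continuity every nonzero entry of $g$ keeps its sign in $g'$. So \eqref{eq:kkt} gives $u_k=-h$ when $g_k>0$, and $u_k=h$ when $g_k<0$.

Let $B$ be the set of edges $(i,j)$ with $g_j>0$ or $g_i<0$. By Lemma~\ref{lem:lip}, $u_i-u_j\geq0$ on $B$, and so $P'_{ij}\geq e^\delta P_{ij}$ on $B$. Moreover $\sigma(\rho)$ is the $P$-mass of the edges with $g_j>0$ plus that of the edges with $g_i<0$. Hence $B$ has $P$-mass at least $\sigma(\rho)/2$. Every term in the following sum is nonnegative, so keeping only $B$ gives
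\[
\ip{g'-g}{u}=\sum_{(i,j)\in E}(P'_{ij}-P_{ij})\log\frac{P'_{ij}}{P_{ij}}\geq\frac{\sigma(\rho)}2(e^\delta-1)\delta\geq\frac{\sigma(\rho)}2\beta'^2h^2 .
\]
We also have $\ip gu=-\beta h$ and $\ip{g'}{u}\leq-\beta'\rho'+\beta'\rho=-\beta'h$. So the left side is at most $(\beta-\beta')h$. Dividing by $\beta\beta'h^2$ yields
\[
\frac1h\Big(\frac1{\beta'}-\frac1\beta\Big)\geq\frac{\beta'}{\beta}\cdot\frac{\sigma(\rho)}2 .
\]
Let $h\to0$. The non-decreasing function $1/\beta$ therefore has derivative at least $\sigma/2$ almost everywhere. Integrating proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $r,c$ be the marginals of $P(y^\rho)$. By Cauchy--Schwarz over the coordinates with $r_k\neq c_k$,
\[
\beta(\rho)^2\leq H(y^\rho)\sum_{k:\,r_k\neq c_k}2(r_k+c_k)=H(y^\rho)\big(4\sigma(\rho)+2\beta(\rho)\big).
\]
Now $\int_{\rho_1}^{\rho_2}\beta=\Delta$, and \eqref{eq:subgrad} with $\rho'=R$ gives $\beta(\rho_2)\geq\Delta/R$. By Cauchy--Schwarz in $\rho$ and Lemma~\ref{lem:mass},
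\[
\Delta^2\leq\int_{\rho_1}^{\rho_2}H(y^\rho)\,d\rho\cdot\int_{\rho_1}^{\rho_2}(4\sigma+2\beta)\,d\rho\leq\int_{\rho_1}^{\rho_2}H(y^\rho)\,d\rho\cdot\Big(\frac{8R}\Delta+2\Delta\Big).\qedhere
\]
\end{proof}

\section{Random and Cyclic Osborne converge faster}\label{sec:upper}

\begin{theorem}[Convergence of Random and Cyclic Osborne]\label{thm:upper}
Let $K$ be balanceable, let $\eps\in(0,1]$, and let $\cN$ be as in \eqref{eq:N}. Let $T$ be the number of arithmetic operations performed before an $\eps$-balancing is found.
\begin{itemize}
\item For Cyclic Osborne, $T=O(m\cN)$.
\item For Random Osborne, $\E T=O(m\cN)$. Moreover, for each $\delta\in(0,1/2)$, we have $T=O(m\cN\log\frac1\delta)$ with probability at least $1-\delta$.
\end{itemize}
\end{theorem}

We repeatedly use the following drift bound. Suppose $Y_t\geq0$ is non-increasing, and its conditional expected decrease is at least $h$ at each step before a stopping time $\tau$. Summing expectations gives $\E\tau\leq Y_0/h$. For Cyclic Osborne all decreases below are deterministic, so the bound holds surely.

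The key lemma gives a new rate for the gap.

\begin{lemma}[Decay of the gap]\label{lem:gap}
Start from any $x$ with $\Phi(x)\leq\Phi(\zero)$, and let $\Delta>0$. The expected number of steps until the gap is at most $2\Delta$ is at most $\omega^{-1}(16R^2/\Delta^2+4R)$.
\end{lemma}
\begin{proof}
Use the potential
\[
\Psi(x):=\int_0^R\big(G_x(\rho)\wedge2\Delta\big)\,d\rho\in[0,2\Delta R].
\]
Let $S$ be the next step. By Lemma~\ref{lem:nonexp}, $\|Sy^\rho-Sx\|_\infty\leq\rho$. Hence, for every $\rho$,
\[
G_x(\rho)-G_{Sx}(\rho)\geq\Phi(y^\rho)-\Phi(Sy^\rho)\geq0 .
\]
In particular, $\Psi$ never increases. Suppose the gap of $x$ exceeds $2\Delta$. The truncation at $2\Delta$ is inactive on $[\rho_1,\rho_2]$. So Lemma~\ref{lem:step} and Proposition~\ref{prop:main} give
\[
\E[\Psi(x)-\Psi(Sx)]\geq\omega\int_{\rho_1}^{\rho_2}H(y^\rho)\,d\rho\geq\frac{\omega\Delta^3}{8R+2\Delta^2}.
\]
The drift bound completes the proof.
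\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show that $O(\cN/\omega)$ steps suffice in expectation from any $x$ with $\Phi(x)\leq\Phi(\zero)$. Until termination, each step decreases $\Phi$ by at least $\omega\eps^2/4$ in expectation, by Lemmas~\ref{lem:known}(5) and~\ref{lem:step}. Therefore
\begin{equation}\label{eq:finish}
\text{from gap at most $\Delta$, the expected number of remaining steps is at most }\frac{4\Delta}{\omega\eps^2}.
\end{equation}

The first two terms of $\cN$ follow as in~\cite{AP}. For the first, take $\Delta=L$ in \eqref{eq:finish}. For the second, note that $H\geq\Delta^2/(4R^2)$ whenever the gap exceeds $\Delta$, by Lemma~\ref{lem:known}(3,5). So reducing the gap from $2\Delta$ to $\Delta$ takes at most $8R^2/(\omega\Delta)$ expected steps. Sum this over $\Delta=2^j\eps R$ for $j\geq0$, and then apply \eqref{eq:finish}. The total is at most $20R/(\omega\eps)$.

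For the third term, combine Lemma~\ref{lem:gap} with \eqref{eq:finish}. The total is at most
\[
\frac1\omega\Big(\frac{16R^2}{\Delta^2}+4R+\frac{8\Delta}{\eps^2}\Big),
\]
and $\Delta=(R\eps)^{2/3}$ makes this $\omega^{-1}(24R^{2/3}\eps^{-4/3}+4R)$.

Each step costs $O(\omega m)$ in expectation given the past. By Wald's identity, the expected remaining cost from any iterate is $O(m\cN)$. By Markov's inequality, each successive block of $O(m\cN)$ operations terminates the algorithm with conditional probability at least $1/2$. This gives the tail bound.
\end{proof}

\section{Osborne's algorithm converges no faster}\label{sec:lower}

In this section $d$ and $\kappa$ are prescribed upper bounds, and $L$, $R$, and $\cN$ are computed from them. Call a balanceable matrix \emph{admissible} if its diameter is at most $d$ and its conditioning is at most $\kappa$. Lemma~\ref{lem:known} remains valid for admissible matrices.

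\begin{theorem}[Matching lower bound]\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that the following holds for all $\eps\leq\eps_0$, all integers $d\geq1$, and all $\kappa\geq\eps^{-400}$. Suppose that at least one of these conditions holds:
\[
\text{(a) }L\leq\eps^{-2},\qquad\text{(b) }dL\leq\eps^{-4},\qquad\text{(c) }d\leq\eps^{-1}.
\]
Then there is an admissible $n\times n$ matrix on which Random Osborne needs $\Omega(n\cN)$ updates in expectation, and hence $\Omega(m\cN)$ operations, to first reach an $\eps$-balancing. Under (a) or (b), the same holds for Round-Robin Cyclic Osborne.
\end{theorem}

The theorem follows from three lemmas. Each assumes $\eps\leq\eps_0$ and $\kappa\geq\eps^{-400}$, and asserts that some admissible matrix needs the stated expected number of updates.

\begin{lemma}[Heavy clusters]\label{lem:lb1}
If $R\eps\leq1/40$, then Random and Round-Robin Osborne need $\Omega(nR/\eps)$ updates.
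\end{lemma}

\begin{lemma}[Diffusion]\label{lem:lb2}
If $R\eps\geq1/40$, then Random and Round-Robin Osborne need $\Omega(nb/\eps^2)$ updates, where $b=\min\{L,(R\eps)^{2/3},\eps^{-2}\}$.
\end{lemma}

\begin{lemma}[Wide layers]\label{lem:lb3}
Random Osborne needs $\Omega(nL(d\wedge\eps^{-1}))$ updates.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $R\eps\leq1/40$, use Lemma~\ref{lem:lb1}. So assume $R\eps>1/40$. If $R\leq\eps^{-4}$, then $R\leq R^{2/3}\eps^{-4/3}\leq\eps^{-4}$. Thus $b/\eps^2\geq\cN/2$, and Lemma~\ref{lem:lb2} applies. If $R>\eps^{-4}$ and (a) holds, then $b=L$, and Lemma~\ref{lem:lb2} applies again. If $R>\eps^{-4}$ and (c) holds, then $\cN\leq2R$, and Lemma~\ref{lem:lb3} applies.
\end{proof}

In the remaining regime, $\cN\leq L\eps^{-2}$ and Lemma~\ref{lem:lb3} gives $\Omega(nL\eps^{-1})$ updates. So our bounds for Random Osborne are always within a factor $O(\eps^{-1})$ when $\kappa\geq\eps^{-400}$.

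\subsection{Heavy clusters}

\begin{proof}[Proof of Lemma~\ref{lem:lb1}]
Let $\ell=\lfloor R/10\rfloor$ and $\eta=400\eps$, so that $\ell\eta\leq1$. Take vertices $0,\dots,\ell+2$, and set
\[
K_{0,1}=K_{1,0}=K_{\ell+1,\ell+2}=K_{\ell+2,\ell+1}=1,\qquad K_{i,i+1}=\eta\quad(1\leq i\leq\ell).
\]
Let $h=\lceil(\ell+2)/d\rceil\leq L/8$. Give every other pair with $0<|i-j|\leq h$ the \emph{weak} entry $\kappa^{-1/2}$. The diameter is then at most $d$. At any point whose consecutive coordinates differ by at most $1$, the weak entries sum to at most $n^2\kappa^{-1/2}e^h\leq\eps^2$. In particular, $f(\zero)\leq6$ and $K$ is admissible.

\underline{The clusters must separate.} Let $y_i=i$ for $1\leq i\leq\ell+1$, with $y_0=y_1$ and $y_{\ell+2}=y_{\ell+1}$. Then $f(y)\leq4+\ell\eta/e+\eps^2$. Suppose an iterate has $x_{\ell+1}-x_1\leq\ell/2$. By the AM--GM inequality, $f(x)\geq4+\ell\eta e^{-1/2}$. Thus $f(x)-f(y)\geq\ell\eta/5$, and the gap of $x$ is at least $\ell\eta/30$. By Lemma~\ref{lem:known}(3), its imbalance is at least $\ell\eta/(30R)\geq\eta/330>\eps$.

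\underline{The clusters move slowly.} The unnormalized quantity $\|r(A)-c(A)\|_1$ never increases. Indeed, updating $k$ removes the term $|r_k-c_k|$. It changes the other terms by a total of at most $|\sqrt{r_kc_k}-r_k|+|\sqrt{r_kc_k}-c_k|=|r_k-c_k|$. So this quantity stays below its initial value, which is at most $3\eta$.

For $k\in\{1,\ell+1\}$, the $2$-cycle through $k$ ensures $r_kc_k\geq1$. So an update moves $x_k$ by
\[
\frac12\Big|\log\frac{c_k}{r_k}\Big|\leq\frac{|r_k-c_k|}{2\sqrt{r_kc_k}}\leq\frac{3\eta}2 .
\]
These two coordinates must therefore be updated at least $\ell/(3\eta)=\Omega(R/\eps)$ times. They receive two updates per cycle under Round-Robin, and each random update picks one of them with probability $2/n$. The claim follows, using Wald's identity in the random case.
\end{proof}

\subsection{Diffusion}

Consider a directed cycle on $\mathbb Z/n\mathbb Z$, and let $w_i=\log A_{i,i+1}$. Updating $k$ replaces both $w_{k-1}$ and $w_k$ by their average. The imbalance is $\sum_i|e^{w_i}-e^{w_{i-1}}|/\sum_ie^{w_i}$. This already rules out an $\eps^{-1}$ rate for every rule that selects coordinates, adaptive or not.

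\begin{prop}[Any order of updates]\label{prop:anyorder}
For small $\eps$, there is a matrix with $m=n=\Theta(\eps^{-1})$ and $\kappa=O(\eps^{-1})$ on which every sequence of Osborne updates that reaches an $\eps$-balancing has length $\Omega(m\eps^{-2})$.
\end{prop}
\begin{proof}
Take the cycle with $n=\lfloor1/(6\eps)\rfloor$ and initial log-weights $v_i=\cos(2\pi i/n)$, so that $\|v\|_2^2=n/2$. Updating $k$ decreases $\|w\|_2^2$ by $\frac12(w_{k-1}-w_k)^2$. It changes $\ip wv$ by at most $\frac\pi n|w_{k-1}-w_k|$. By Cauchy--Schwarz, $t$ updates change $\ip wv$ by at most $\pi\sqrt{t/n}$.

So for $t\leq n^3/160$ we have $\ip wv\geq n/4$, and thus $\|w\|_\infty\geq1/4$. Since $w$ has mean zero, $\max w-\min w\geq1/4$. The imbalance is therefore at least $(1-e^{-1/4})/n>\eps$.
\end{proof}

To get the sharp dependence on $d$ and $L$, we use a cosine of larger amplitude. We must then show that its peak stays narrow at all times. The next lemma does this, and is proved in Appendix~\ref{app:cos}.

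\begin{lemma}[The peak stays narrow]\label{lem:cos}
Let $3\leq q\leq W$ be integers, with $W$ at least a large absolute constant. Let $n=4qW$ and $a=q^2$. Start the cycle from $w_i=a\cos(2\pi i/n)$. With probability at least $1/2$, Random Osborne has imbalance at least $1/(400W)$ throughout its first $n^3/100$ updates. The same holds surely if each cycle updates the odd vertices and then the even vertices.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lb2}]
Let $c_0=10^{-6}$, $W=\lfloor c_0/\eps\rfloor$, and $q=\max\{3,\lfloor c_0\sqrt b\rfloor\}\leq W$. Let $\tilde K$ be the cycle of Lemma~\ref{lem:cos}. For Round-Robin, relabel its vertices so that the odd ones come first.

We add weak entries to reduce the diameter. Let $h=\lceil n/d\rceil$. Form $K$ by giving the entry $\kappa^{-1/2}$ to every other pair of distinct vertices at cyclic distance at most $h$. We have $a\leq L/24$. Also $q^3\leq1080R\eps$, and so $an=4q^3W\leq R/24$. Hence $ah\leq L/12$. Since $n\leq\eps^{-2}$, the matrix $K$ is admissible.

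Run the same updates on $K$ and $\tilde K$, producing iterates $x^{(t)}$ and $\tilde x^{(t)}$. At $\tilde x^{(t)}$, all cycle entries lie in $[e^{-a},e^a]$, so consecutive coordinates differ by at most $2a$. At this point, the weak entries therefore increase each row and column sum by a factor of at most $1+\xi$, where
\[
\xi:=n\kappa^{-1/2}e^{3ah}\leq n\kappa^{-1/4}.
\]
So the updates for $K$ and $\tilde K$ at $\tilde x^{(t)}$ differ by at most $\xi/2$. By Lemma~\ref{lem:nonexp} and induction, $\|x^{(t)}-\tilde x^{(t)}\|_\infty\leq t\xi/2$.

Thus the row and column sums in the two runs agree up to factors $e^{\pm(t+1)\xi}$. For $t\leq n^3/100$, their imbalances differ by $O(n^4\kappa^{-1/4})$, which is less than $\eps$. Since $1/(400W)\geq2\eps$, Lemma~\ref{lem:cos} shows that with probability at least $1/2$, none of these iterates $\eps$-balances $K$. Finally, $n^3/100=\Omega(nb/\eps^2)$.
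\end{proof}

\subsection{Wide layers}

\begin{proof}[Proof of Lemma~\ref{lem:lb3}]
Let $\ell=d\wedge\lfloor1/(20\eps)\rfloor$. Take layers $V_0,\dots,V_\ell$, each of size $N=\lceil\kappa^{1/64}\rceil$, so that $n\leq\kappa^{1/32}$. Entries from $V_s$ to $V_{s+1}$ equal $e^{L/4}$. Entries from $V_{s+1}$ to $V_s$, and off-diagonal entries within a layer, equal $e^{-L/4}$. All other entries are zero. This matrix is admissible and has diameter $\ell$. Setting $y=sL/4$ on $V_s$ makes every entry at most $1$. So $\Phi^*\leq2\log n\leq L/16$.

Divide time into epochs of $\lfloor\frac n4\log N\rfloor=\Omega(nL)$ updates. In one epoch, the expected number of vertices of a given layer that are not updated is at least $\sqrt N$. The indicators of these events are pairwise negatively correlated. By Chebyshev's inequality, the whole layer is updated with probability at most $N^{-1/2}\leq\eps^3$. So with probability at least $1/2$, every layer has an untouched vertex in each of the first $\lfloor\ell/16\rfloor+1$ epochs. Assume that this happens.

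At any iterate, every entry is at most $f(\zero)$. Hence two coordinates in the same layer differ by at most $L$. By induction, the untouched vertices of epoch $j$ satisfy $|x_k|\leq(j-1)L$ throughout that epoch. Pick one in each layer. Along the resulting path, the average logarithm of an entry is at least
\[
\frac L4-\frac{2(j-1)L}\ell\geq\frac L8 .
\]
So the gap is at least $L/16$. By Lemma~\ref{lem:known}(3) with diameter $\ell$, the imbalance is at least $1/(16\ell)>\eps$. This persists for $\Omega(\ell nL)$ updates.
\end{proof}

\section{Accelerated Osborne converges quickly}\label{sec:acc}

An Osborne update adds $\frac12\log(c_k/r_k)$ to $x_k$. To first order, this is $(c_k-r_k)/(c_k+r_k)$. Algorithm~\ref{alg:acc} accumulates the numerator over time, in the manner of Nesterov's method~\cite{Nes05}, and keeps the current denominator. It updates all coordinates at once, and each iteration costs $O(m)$. \emph{Accelerated Osborne} runs Algorithm~\ref{alg:acc} with the restarts described in \S\ref{ssec:restart}.

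\begin{algorithm}
\caption{One phase of Accelerated Osborne. Here $\Lambda_t=(16\rho+t/16)^2$ and $\alpha_t=\Lambda_t-\Lambda_{t-1}$.}
\label{alg:acc}
\hspace*{\algorithmicindent}\textbf{Input:} Matrix $K$, radius $\rho>0$, number of iterations $T$
\begin{algorithmic}[1]
\State $z^0,s^0,\zeta^0\gets\zero$
\For{$t=1,\dots,T$}
\State $y^t\gets(z^{t-1}+\alpha_t\zeta^{t-1})/\Lambda_t$
\State $p^t_{ij}\propto K_{ij}\exp\big(y^t_i-y^t_j-[(\zeta^{t-1}_i)^2+(\zeta^{t-1}_j)^2]/\Lambda_t\big)$, normalized to sum to $1$
\State $s^t\gets s^{t-1}+\alpha_t\,(c(p^t)-r(p^t))$
\State $\zeta^t_k\gets$ the projection of $\frac{s^t_k}{2(r_k(p^t)+c_k(p^t))}$ onto $[-\rho,\rho]$, for each $k$
\State $z^t\gets z^{t-1}+\alpha_t\zeta^t$
\EndFor
\State \Return $z^T/\Lambda_T$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Convergence of Accelerated Osborne]\label{thm:acc}
Let $K$ be balanceable and $\eps\in(0,1]$. Accelerated Osborne computes an $\eps$-balancing in $O\big(m\sqrt{\eps^{-1}(\eps^{-1}\wedge d)}\log\kappa\big)$ arithmetic operations.
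\end{theorem}

The key lemma says that the output of one phase is nearly optimal over the box. It also gives a lower bound on $\Phi$ outside the box, which is what makes restarts possible.

\begin{lemma}[Guarantee for one phase]\label{lem:phase}
The output $x'$ of Algorithm~\ref{alg:acc} satisfies $\|x'\|_\infty\leq\rho$. Moreover, there is $\gamma\geq0$ such that for all $u\in\R^n$,
\[
\Phi(u)\geq\Phi(x')-\Big(\frac{256\rho}T\Big)^2\Big(1+\big(\Phi(\zero)-\Phi(x')\big)_+\Big)+\gamma\,(\rho-\|u\|_\infty).
\]
\end{lemma}

\subsection{Analyzing one phase}

For a probability distribution $p$ on $E$, write
\[
g(p)=r(p)-c(p),\qquad\mu(p)=r(p)+c(p),\qquad\Gamma(p)=\sum_{(i,j)\in E}p_{ij}\log\frac{K_{ij}}{p_{ij}} .
\]
Note that $\sum_k\mu_k(p)=2$. We use the Gibbs identity: if $q_{ij}\propto K_{ij}e^{\theta_{ij}}$, then
\begin{equation}\label{eq:gibbs}
\Gamma(p)+\ip p\theta=\log\sum_{ij}K_{ij}e^{\theta_{ij}}-\KL(p\|q).
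\end{equation}
In particular, $\Gamma(p)+\ip{g(p)}u\leq\Phi(u)$ for all $u$. The parameters satisfy
\begin{equation}\label{eq:params}
\alpha_t\leq\sqrt{\Lambda_t}/8,\qquad\rho\leq\sqrt{\Lambda_t}/16 .
\end{equation}

Define
\[
F_t(p,\zeta):=\Lambda_t\Gamma(p)+\ip{g(p)}{z^t}+\ip{s^t}\zeta-\ip{\mu(p)}{\zeta^2}.
\]
By \eqref{eq:gibbs}, $F_t(\cdot,\zeta^t)$ is maximized by
\[
q^t_{ij}\propto K_{ij}\exp\big([z^t_i-z^t_j-(\zeta^t_i)^2-(\zeta^t_j)^2]/\Lambda_t\big).
\]
Writing $V_t:=F_t(q^t,\zeta^t)$, we have
\begin{equation}\label{eq:Fp}
F_t(p,\zeta^t)=V_t-\Lambda_t\KL(p\|q^t)\qquad\text{for all }p.
\end{equation}
Set $p^0=q^0=P(\zero)$ and $y^0=\zero$. By construction, $\zeta^t$ maximizes $F_t(p^t,\cdot)$ over $[-\rho,\rho]^n$ for every $t\geq0$. Thus
\begin{equation}\label{eq:Fz}
\ip{s^t-2\mu(p^t)\zeta^t}{\zeta-\zeta^t}\leq0\qquad\text{for all }\zeta\in[-\rho,\rho]^n .
\end{equation}
Our potential is $U_t:=V_t+\Lambda_t\KL(p^t\|q^t)$. Initially, $U_0=\Lambda_0\Phi(\zero)$.

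\begin{lemma}[Change in potential]\label{lem:U}
$U_t\leq U_{t-1}+\alpha_t\Gamma(p^t)$ for all $t\geq1$.
\end{lemma}
\begin{proof}
Let $\delta=\zeta^t-\zeta^{t-1}$, and let $N=\ip{\mu(p^t)}{\delta^2}=\sum_{ij}p^t_{ij}(\delta_i^2+\delta_j^2)$. At the point $(p^t,\zeta^t)$, the updates to $z$ and $s$ cancel in $F_t-F_{t-1}$. So by \eqref{eq:Fp},
\[
U_t=F_{t-1}(p^t,\zeta^t)+\alpha_t\Gamma(p^t)+2\Lambda_t\KL(p^t\|q^t).
\]
Expand the quadratic $F_{t-1}(p^t,\cdot)$ around $\zeta^{t-1}$, and apply \eqref{eq:Fp} and \eqref{eq:Fz} at time $t-1$. This gives
\[
F_{t-1}(p^t,\zeta^t)\leq V_{t-1}-\Lambda_{t-1}\KL(p^t\|q^{t-1})+X-N,
\]
where $X:=2\ip{(\mu(p^{t-1})-\mu(p^t))\zeta^{t-1}}{\delta}$. We claim that
\begin{align}
\Lambda_t\KL(p^t\|q^t)&\leq N/8,\label{eq:c1}\\
X&\leq N/2+48\rho^2\big(\KL(p^t\|q^{t-1})+\KL(p^{t-1}\|q^{t-1})\big).\label{eq:c2}
\end{align}
Since $48\rho^2\leq\Lambda_{t-1}$, these two bounds imply the lemma.

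\underline{Proof of \eqref{eq:c1}.} We have $q^t_{ij}\propto p^t_{ij}e^{\theta_{ij}}$, where
\[
\Lambda_t\theta_{ij}=\alpha_t(\delta_i-\delta_j)-(\zeta^t_i+\zeta_i^{t-1})\delta_i-(\zeta^t_j+\zeta_j^{t-1})\delta_j .
\]
By \eqref{eq:params}, $|\theta_{ij}|\leq(|\delta_i|+|\delta_j|)/(4\sqrt{\Lambda_t})\leq1$. Taking expectations over $(i,j)\sim p^t$,
\[
\KL(p^t\|q^t)=\log\E e^\theta-\E\theta\leq\E[e^\theta-1-\theta]\leq\E\theta^2\leq\frac N{8\Lambda_t}.
\]

\underline{Proof of \eqref{eq:c2}.} We first show that $p^{t-1}\leq2p^t$ entrywise. Let $x^t=z^t/\Lambda_t$, and note that $\|x^t\|_\infty\leq\rho$. For all $t\geq1$,
\[
y^t-x^{t-1}=\frac{\alpha_t}{\Lambda_t}(\zeta^{t-1}-x^{t-1}),\qquad x^t-y^t=\frac{\alpha_t}{\Lambda_t}(\zeta^t-\zeta^{t-1}).
\]
By \eqref{eq:params}, both vectors have $\ell_\infty$ norm at most $1/64$. So $\|y^t-y^{t-1}\|_\infty\leq1/32$. The damping term in each exponent lies in $[0,1/128]$. Hence the exponents defining $p^t$ and $p^{t-1}$ differ by less than $1/10$, and $p^{t-1}\leq e^{1/5}p^t\leq2p^t$.

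Now let $\chi^2=\sum_{(i,j)\in E}(p^{t-1}_{ij}-p^t_{ij})^2/p^t_{ij}$. By Cauchy--Schwarz and AM--GM,
\[
X\leq2\rho\sum_{ij}|p^{t-1}_{ij}-p^t_{ij}|(|\delta_i|+|\delta_j|)\leq2\rho\chi\sqrt{2N}\leq N/2+4\rho^2\chi^2 .
\]
Since $p^{t-1}\leq2p^t$ and $(1+\sqrt2)^2\leq6$,
\[
\chi^2\leq6\big\|\sqrt{p^{t-1}}-\sqrt{p^t}\big\|_2^2\leq12\big\|\sqrt{p^{t-1}}-\sqrt{q^{t-1}}\big\|_2^2+12\big\|\sqrt{p^t}-\sqrt{q^{t-1}}\big\|_2^2 .
\]
The standard inequality $\|\sqrt p-\sqrt q\|_2^2\leq\KL(p\|q)$ now gives \eqref{eq:c2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
By \eqref{eq:gibbs}, $U_T\geq V_T\geq\Lambda_T\Phi(x')-2\rho^2+\ip{s^T}{\zeta^T}$. Comparing the maximizer $\zeta^T$ with $\rho\operatorname{sign}(s^T)$ gives $\ip{s^T}{\zeta^T}\geq\rho\|s^T\|_1-2\rho^2$. So by Lemma~\ref{lem:U},
\[
\sum_t\alpha_t\Gamma(p^t)\geq\Lambda_T\Phi(x')-\Lambda_0\Phi(\zero)+\rho\|s^T\|_1-4\rho^2 .
\]
Let $S=\Lambda_T-\Lambda_0=\sum_t\alpha_t$. Summing the inequalities $\Phi(u)\geq\Gamma(p^t)+\ip{g(p^t)}u$ with weights $\alpha_t$ gives
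\[
S\,\Phi(u)\geq\sum_t\alpha_t\Gamma(p^t)-\|s^T\|_1\|u\|_\infty .
\]
Combining the two displays, with $\gamma=\|s^T\|_1/S$,
\[
\Phi(u)\geq\Phi(x')-\frac{\Lambda_0(\Phi(\zero)-\Phi(x'))+4\rho^2}{S}+\gamma(\rho-\|u\|_\infty).
\]
It remains to use $\Lambda_0=256\rho^2$ and $S\geq T^2/256$.
\end{proof}

\subsection{Restarting}\label{ssec:restart}

We measure progress with a notion that interpolates between small gap and small gradient.

\begin{defin}
A point $x$ is \emph{$(\Delta,\eta)$-optimal} if $\Phi(u)\geq\Phi(x)-\Delta-\eta\|u-x\|_\infty$ for all $u\in\R^n$.
\end{defin}

To run a phase \emph{from $x$} means to run Algorithm~\ref{alg:acc} on $A(x)$ and add the output to $x$.

\begin{lemma}[Effect of a phase]\label{lem:restart}
Let $x$ be $(\Delta,\eta)$-optimal and let $\Delta'>0$. Run a phase from $x$ with radius $\rho$ and $T=\lceil256\rho\sqrt{(1+\Delta+\eta\rho)/\Delta'}\,\rceil$. The result $x'$ is $(\Delta',\eta+(\Delta+\Delta')/\rho)$-optimal. Moreover, $\Phi(x')\leq\Phi(u)+\Delta'$ whenever $\|u-x\|_\infty\leq\rho$.
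\end{lemma}
\begin{proof}
Translate so that $x=\zero$. Since $\Phi(\zero)-\Phi(x')\leq\Delta+\eta\rho$, Lemma~\ref{lem:phase} gives
\[
\Phi(u)\geq\Phi(x')-\Delta'+\gamma(\rho-\|u\|_\infty)\qquad\text{for all }u.
\]
This proves the second claim. Since $\|x'\|_\infty\leq\rho$, we have $\rho-\|u\|_\infty\geq-\|u-x'\|_\infty$. So $x'$ is $(\Delta',\gamma)$-optimal. Taking $u=\zero$ shows that $\gamma\rho\leq\Delta+\eta\rho+\Delta'$.
\end{proof}

\begin{lemma}[From optimality to balance]\label{lem:tobal}
If $x$ is $(\Delta,\eta)$-optimal, then $\|\nabla\Phi(x)\|_1\leq\eta+\sqrt{8\Delta}$.
\end{lemma}
\begin{proof}
We have $\Phi(x+v)-\Phi(x)=\log\E e^{v_i-v_j}$, where $(i,j)\sim P(x)$. By Hoeffding's lemma, this is at most $\ip{\nabla\Phi(x)}v+2\|v\|_\infty^2$. Let $\beta=\|\nabla\Phi(x)\|_1$, and assume $\beta>\eta$. Taking $v=-\frac{\beta-\eta}4\operatorname{sign}(\nabla\Phi(x))$ yields $(\beta-\eta)^2/8\leq\Delta$.
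\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Two breadth-first searches give an upper bound on $d$ within a factor of $2$, in $O(m)$ time. So we may treat $d$ as known. Let $\Delta_0=L(1\wedge\eps d)$.

\underline{Warm start.} The point $\zero$ is $(L,0)$-optimal. If $\eps d\geq1$, start from it. Otherwise, run one phase from $\zero$ with $\rho=dL$ and $\Delta'=\Delta_0$. This takes $O(L\sqrt{d/\eps})$ iterations. The box contains a minimizer by Lemma~\ref{lem:known}(3), so the result has gap at most $\Delta_0$. In both cases we have a $(\Delta_0,0)$-optimal point.

\underline{Restarts.} For $j\geq0$, define
\[
\Delta_j=2^{-j}\Delta_0,\qquad\rho_j=\frac{20\cdot2^{j/4}\Delta_j}\eps,\qquad\eta_j=\frac{3\eps}{40}\sum_{i<j}2^{-i/4}\leq\frac\eps2 .
\]
By Lemma~\ref{lem:restart}, a phase with radius $\rho_j$ turns a $(\Delta_j,\eta_j)$-optimal point into a $(\Delta_{j+1},\eta_{j+1})$-optimal point. Stop as soon as $\Delta_j\leq\eps^2/32$. By Lemma~\ref{lem:tobal}, the resulting point is an $\eps$-balancing.

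\underline{Runtime.} Since $\eta_j\rho_j\leq10\cdot2^{j/4}\Delta_j$, the number of iterations in phase $j$ is
\[
O\Big(1+\rho_j\big(\Delta_j^{-1/2}+2^{j/8}\big)\Big)=O\Big(1+\frac{2^{-j/4}\sqrt{\Delta_0}+2^{-5j/8}\Delta_0}\eps\Big).
\]
There are $O(1+\sqrt{\Delta_0}/\eps)$ phases. So the restarts take $O(1+(\Delta_0+\sqrt{\Delta_0})/\eps)$ iterations in total. Since $L\geq\log2$, this is $O(L\sqrt{\eps^{-1}(\eps^{-1}\wedge d)})$. Each iteration costs $O(m)$.
\end{proof}

\begin{remark}[Optimality among local methods]\label{rem:local}
Call a method \emph{local} if it works as follows. It keeps a label at each coordinate, and all labels start equal. In each pass, one common rule recomputes every label from the old label, the entries of that row and column together with the labels at their other endpoints, and any global statistics shared by all coordinates. The output $x_k$ is a function of the label of $k$. Accelerated Osborne is local, with $O(1)$ passes per iteration.

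Every local method needs $\Omega(\eps^{-1})$ passes on some matrix with $\kappa=O(\eps^{-1})$. Take a directed cycle of length $n=8\lfloor1/(20\eps)\rfloor$, with entries $2$ on one half and $1$ on the other. After fewer than $n/8$ passes, the two endpoints of a middle edge of either half still have equal labels. So the output matrix has one entry equal to $2$ and another equal to $1$. Its largest entry is then at least twice its smallest nonzero entry, and its imbalance is at least $1/(2n)>\eps$.
\end{remark}

\section{Conclusion}\label{sec:conc}

Several questions remain.
\begin{enumerate}
\item Is $\cN$ tight for Random Osborne when $d>\eps^{-1}$, $L>\eps^{-2}$, and $dL>\eps^{-4}$? This would require the slowdown of Lemma~\ref{lem:lb3} and the narrow peak of Lemma~\ref{lem:cos} in one instance.
\item Can the term $dL$ in \eqref{eq:N} be dropped for Cyclic Osborne? Our lower bound for this term relies on random sampling. A positive answer would separate the two variants, which Theorem~\ref{thm:lower} shows is impossible under condition (a) or (b).
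\item Is the factor $\log\kappa$ in Theorem~\ref{thm:acc} necessary for local methods?
\item We have assumed exact arithmetic. Do these bounds hold with logarithmically many bits, as \eqref{eq:old} does~\cite{AP,CAD25}?
\end{enumerate}

\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:step} for Cyclic Osborne}\label{app:cycle}

Relabel so that the order is $1,\dots,n$. Rescale $K$ so that $A=A(y)$ has total sum $1$, and let $r,c$ be its marginals. Let $\hat r_k,\hat c_k$ be the sums of row $k$ and column $k$ just before $k$ is updated, and let $v_k=\frac12\log(\hat c_k/\hat r_k)$. By Lemma~\ref{lem:known}(4), the cycle decreases $f$ by $D:=\|\sqrt{\hat r}-\sqrt{\hat c}\|_2^2$. So it decreases $\Phi$ by $-\log(1-D)\geq D$.

Just before $k$ is updated, entry $(k,j)$ equals $A_{kj}e^{-v_j}$ if $j<k$, and $A_{kj}$ otherwise. By the triangle inequality in $\ell_2$,
\[
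\big(\sqrt{\hat r_k}-\sqrt{r_k}\big)^2\leq\sum_{j<k}A_{kj}(e^{-v_j/2}-1)^2 .
\]
The entries $(k,j)$ with $k>j$ are still unchanged just before $j$ is updated. So $\sum_{k>j}A_{kj}\leq\hat c_j$. Summing over $k$, and writing $\nu_j=(\hat r_j\hat c_j)^{1/4}$,
\[
\|\sqrt{\hat r}-\sqrt r\|_2^2\leq\sum_j\hat c_j(e^{-v_j/2}-1)^2=\|\nu-\sqrt{\hat c}\|_2^2 .
\]
Symmetrically, $\|\sqrt{\hat c}-\sqrt c\|_2^2\leq\|\nu-\sqrt{\hat r}\|_2^2$. Since $\nu_j$ lies between $\sqrt{\hat r_j}$ and $\sqrt{\hat c_j}$, these two bounds sum to at most $D$. The triangle inequality now gives $\sqrt{H(y)}\leq(1+\sqrt2)\sqrt D$. Hence $D\geq H(y)/6$.\qed

\subsection{Proof of Lemma~\ref{lem:cos}}\label{app:cos}

Index the vertices by $-n/2\leq i<n/2$. Split them into windows $I_j=\{jW,\dots,jW+W-1\}$ for $-2q\leq j<2q$. Call $w$ \emph{regular} if there is $\alpha\in[a/2,a]$ such that, on every window, the averages of $w_i$ and of $\alpha\cos(2\pi i/n)$ differ by at most $1$. We show that regular vectors are imbalanced, and that the iterates stay regular.

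\paragraph*{Regular vectors are imbalanced.}
Let $w$ be a regular iterate, let $\bar w_j$ be its average on $I_j$, and let $V=\sum_i|e^{w_i}-e^{w_{i-1}}|$. For $i\in I_j$ we have $|i|\geq(|j|-1)_+W$ and $1-\cos(2\pi i/n)\geq8i^2/n^2$. So $\bar w_j\leq\alpha+1-(|j|-1)_+^2/4$, and therefore
\[
\sum_je^{\bar w_j}\leq7e^{\alpha+1}.
\]
On the central window, $\bar w_0\geq\alpha-1-\pi^2/8\geq\alpha-9/4\geq9/4$. Updates preserve the mean of $w$, which is zero, so $\min w\leq0$. Thus
\[
V\geq e^{\bar w_0}-1\geq\tfrac12e^{\alpha-9/4}.
\]
Each window $I_j$ contains an index with $w_i\leq\bar w_j$. So on $I_j$, every $e^{w_i}$ is at most $e^{\bar w_j}$ plus the variation of $e^w$ within $I_j$. Summing,
\[
\sum_ie^{w_i}\leq W\Big(\sum_je^{\bar w_j}+V\Big)\leq W(14e^{13/4}+1)V\leq400WV .
\]
So the imbalance is at least $1/(400W)$.

\paragraph*{Random updates stay regular.}
Let $v$ be the initial vector. Updating $k$ applies the symmetric matrix $M_k=I-\frac12(e_{k-1}-e_k)(e_{k-1}-e_k)^\top$. For uniform $k$,
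\[
\E M_kv=(1-\theta)v,\qquad\theta=\frac{1-\cos(2\pi/n)}n\leq\frac{2\pi^2}{n^3}.
\]
Fix a time $t\leq n^3/100$ and a window $I_j$. Let $\alpha=a(1-\theta)^t\in[a/2,a]$. Let $\phi^0$ be the uniform distribution on $I_j$. Apply the first $t$ updates to $\phi^0$ in reverse order, obtaining $\phi^1,\dots,\phi^t$, and let $(\cF_s)$ be the filtration generated by these reversed updates. Set $Z_s=\ip{\phi^s}v$. By symmetry of the $M_k$, the average of $w$ on $I_j$ at time $t$ is $Z_t$. The average of $\alpha\cos(2\pi i/n)$ on $I_j$ is $(1-\theta)^tZ_0$.

Let $D_s=(1-\theta)^{t-s}(Z_s-Z_{s-1})$. Since $\E[Z_s\mid\cF_{s-1}]=(1-\theta)Z_{s-1}$,
\[
Y:=Z_t-(1-\theta)^tZ_0=\sum_{s=1}^t\big(D_s-\E[D_s\mid\cF_{s-1}]\big).
\]
Suppose that the $s$-th reversed update is at $k$, and let $\partial=\phi^{s-1}_{k-1}-\phi^{s-1}_k$. Then $|D_s|\leq\frac{\pi a}n|\partial|$, while $\|\phi\|_2^2$ decreases by $\partial^2/2$. Since $a/n\leq1/4$, we have surely
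\[
\sum_sD_s^2\leq\frac{2\pi^2a^2}{n^2}\|\phi^0\|_2^2\leq\frac4W .
\]
Take $\lambda=\pm\sqrt W/4$, so that $|\lambda D_s|\leq1/2$. The inequality $e^{z-z^2}\leq1+z$ holds for $z\geq-1/2$, and gives
\[
\E\big[e^{\lambda D_s-\lambda^2D_s^2}\mid\cF_{s-1}\big]\leq e^{\lambda\E[D_s\mid\cF_{s-1}]}.
\]
Iterating yields $\E\exp(\lambda Y-\lambda^2\sum_sD_s^2)\leq1$, and hence $\E e^{\lambda Y}\leq e^{1/4}$. Therefore $\Prob(|Y|>1)\leq3e^{-\sqrt W/4}$. There are $O(W^7)$ pairs $(t,j)$. For large $W$, a union bound shows that all these iterates are regular with probability at least $1/2$.

\paragraph*{Odd--even updates stay regular.}
By induction, the $s$-th half-cycle sets both $w_{k-1}$ and $w_k$ to $\alpha_s\cos(2\pi(k-\frac12)/n)$ for each updated vertex $k$, where
\[
\alpha_s=a\cos(\pi/n)\cos^{s-1}(2\pi/n).
\]
For $s\leq n^2/50+1$, we have $\alpha_s\in[a/2,a]$. At any moment during the $s$-th half-cycle, each $w_i$ is within $\pi a/n+2\pi^2a/n^2\leq1$ of $\alpha_s\cos(2\pi i/n)$. So every iterate in the first $n^2/100$ cycles is regular.\qed

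\end{document}
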